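# Optimal Relation Between Wehrl Entropy and Many-Body Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second Wehrl–Rényi entropy (WRE) of $N$ qubits is fixed exactly by the mean purity $\mathcal P=2^{-N}\sum_A\mathrm{Tr}(\rho_A^2)$ of their subsystems. Here we determine what the same purities imply for the Wehrl entropy $S_W$ itself. For every $N$ and every pure or mixed state, we prove
$$S_W\ \ge\ N\left(\ln 2\pi+\tfrac12\right)-\kappa\ln\mathcal P,\qquad \kappa=\frac{\ln2-1/2}{\ln(4/3)}\approx0.671 .$$
The constant is optimal. Equality holds precisely for tensor products of pure qubits, maximally entangled pairs, and maximally mixed qubits. The result strengthens the minimum-entropy property of coherent states by a term that can be extensive and can be measured on two copies of the state. We also show that it is the only nontrivial constraint linking the two entropies in the thermodynamic limit, where their values per qubit fill a triangle. The proof combines a sequential measurement of the qubits with complex interpolation.

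---

***Introduction.—*** The spread of a many-body state over the phase space of product states quantifies entanglement without reference to a particular cut. Sugita proposed this idea and expressed the integer moments of the Husimi function through several copies of the state [1]. The basic measure of the spread is the Wehrl entropy [2], which is minimized by coherent states [3,4]. It is known in closed form for bipartite pure states [5], and has been studied numerically for up to twenty qubits [6].

Recently, Zhang, Xu, and Zhang showed that the second Rényi entropy of the Husimi function is determined exactly by the purities of all subsystems, and proposed a protocol for measuring it [7]. The same average of purities is the acceptance probability of the product test [8], and defines the concentratable entanglement [9]. Its relation to the largest overlap with a product state has been analyzed in detail [10,11].

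These results leave open how far the measurable quantity controls the Wehrl entropy. The general ordering of Rényi entropies loses a term proportional to $N$, so it gives no information for weakly entangled states. The stability theorems of Refs. [12,13] for Glauber and symmetric $SU(d)$ coherent states bound the excess Wehrl entropy by a trace distance. Such a remainder is bounded and cannot follow an extensive excess.

In this letter, we prove the optimal inequality between the Wehrl entropy and the subsystem purities [Eq. (3)] and identify all states that saturate it. We then determine the joint range of the Wehrl entropy and the WRE for large $N$ [Eq. (14)].

***Wehrl Entropy and WRE.—*** Let $\rho$ be any state of $N$ qubits, and let $|\mathbf n\rangle=\otimes_j|\mathbf n_j\rangle$ be a product of spin coherent states. We write $d\mu$ for the uniform probability measure on any product of Bloch spheres, and set
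$$X(\mathbf n)=2^N\langle\mathbf n|\rho|\mathbf n\rangle,\qquad \int X\,d\mu=1 .$$
The Husimi function is $X/(4\pi)^N$. The Wehrl entropy and the WRE are
$$S_W=N\ln4\pi-\int X\ln X\,d\mu,\qquad S_W^{(2)}=N\ln4\pi-\ln\int X^2d\mu .$$
We measure both from their values on pure product states:
$$\Delta_1=S_W-N(\ln2\pi+\tfrac12),\qquad \Delta_2=S^{(2)}_W-N\ln3\pi .$$
Both quantities are additive under tensor products. For one maximally mixed qubit they equal $d_1=\ln2-\frac12$ and $d_2=\ln\frac43$, respectively.

The relation of Ref. [7], which holds for pure and mixed states, reads
$$\Delta_2=-\ln\mathcal P,\qquad \mathcal P=2^{-N}\sum_A\mathrm{Tr}(\rho_A^2). \tag{1}$$
The sum runs over all $2^N$ subsets, and the empty set contributes $1$. Equivalently, $\int X^2d\mu=(4/3)^N\mathcal P$. The minimum-entropy property and Jensen's inequality $S_W\ge S_W^{(2)}$ give
$$\Delta_1\ge\max\{0,\ \Delta_2-(d_2-d_1)N\}. \tag{2}$$

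***Relation between Wehrl Entropy and Subsystem Purities.—*** Our main result is that every state of $N$ qubits satisfies
$$\boxed{\ \Delta_1\ \ge\ \kappa\,\Delta_2=-\kappa\ln\Big[2^{-N}\sum_A\mathrm{Tr}(\rho_A^2)\Big],\qquad \kappa=\frac{d_1}{d_2}.\ } \tag{3}$$
Equality holds if and only if, after reordering the qubits, $\rho$ is a tensor product of pure qubits, maximally entangled pairs, and maximally mixed qubits.

Since $0\le\Delta_2\le Nd_2$, Eq. (3) implies Eq. (2), and it is strictly stronger whenever $0<\Delta_2<Nd_2$. It can also be written as $\int X\ln X\,d\mu\le\kappa\ln\int X^2d\mu$, which is Jensen's inequality with the constant $1$ lowered to $\kappa$ for all $N$.

The proof has three steps. We express $\Delta_1$ through the states of single qubits during a sequential measurement. We bound $\Delta_2$ in terms of the same states. We then compare the two expressions qubit by qubit.

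**Step 1: an exact formula for $\Delta_1$.** Measure the qubits one after another with the coherent-state measurement. The outcomes have distribution $X\,d\mu$, and $\mathbb E$ denotes the corresponding average. Let $X_j(\mathbf n_1,\dots,\mathbf n_j)$ be the density of the first $j$ outcomes, with $X_0=1$.

Let $\rho_j$ be the state of qubit $j$ conditioned on $\mathbf n_1,\dots,\mathbf n_{j-1}$. Its eigenvalues are $1-\delta_j\ge\delta_j$, with measurably chosen eigenvectors $|0\rangle$ and $|1\rangle$. Where $X_{j-1}=0$, these data may be chosen arbitrarily. In this basis we write
$$|\mathbf n_j\rangle=\sqrt{u}\,|0\rangle+\sqrt{1-u}\,e^{i\phi}|1\rangle,\qquad d\mu=du\,\frac{d\phi}{2\pi}.$$
Then $X_j/X_{j-1}=2[(1-\delta_j)u+\delta_j(1-u)]$. Inserting $\ln X=\sum_j\ln(X_j/X_{j-1})$ and integrating over $u$ gives
$$\Delta_1=\sum_{j=1}^N\mathbb E\,Q(\delta_j),\qquad Q(\delta)=\frac{\delta^2\ln\delta-(1-\delta)^2\ln(1-\delta)}{1-2\delta}. \tag{4}$$
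This is the chain rule for entropy. The function $Q$ is the qubit subentropy [14], with $Q(0)=0$ and $Q(\frac12)=d_1$.

**Step 2: a bound on $\Delta_2$.** The chain rule is not available for the WRE. We replace it by an inequality. For $x\in[0,1]$, define
$$\ell_x(\delta)=\ln\Big(1+\frac{x^4}3\Big)+2\delta\,\Lambda(x),\qquad \Lambda(x)=\int_x^1\frac{w(3-w)}{1+w}\,dw. \tag{5}$$
We claim that for any measurable choice of parameters $x_j=x_j(\mathbf n_1,\dots,\mathbf n_{j-1})$,
$$\Delta_2\le\sum_{j=1}^N\mathbb E\,\ell_{x_j}(\delta_j). \tag{6}$$

To prove this, we move each outcome towards the dominant eigenvector of $\rho_j$, in a way that depends only on the earlier outcomes. Such triangular transports go back to Knothe [15]. We control the effect of the transport by differentiating an interpolation inequality at its endpoint, a device used in Refs. [16,17].

For given $x$, define an increasing bijection $u\leftrightarrow t$ of $[0,1]$, and a ratio $R$, by
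$$u=t\sqrt{x^2+(1-x^2)t},\qquad R(u)=\frac{u(1-t)}{t(1-u)} .$$
Direct calculation gives
$$g(t)\equiv\frac ut\frac{du}{dt}=x^2+\tfrac32(1-x^2)t,\qquad c\equiv\int_0^1g^2dt=\frac{3+x^4}{4}. \tag{7}$$
In Sec. S1 of the Supplemental Material (SM) we verify that
$$\frac{\sqrt u}3\le R(u)\le1,\qquad \int_0^12(1-u)\ln R(u)\,du=-\Lambda(x). \tag{8}$$

For complex $\zeta$ with $0\le\mathrm{Re}\,\zeta\le1$, use the basis and the parameter $x_j$ of qubit $j$ to define
$$|v_j^\zeta\rangle=c^{-\zeta/4}\Big[\sqrt u\,|0\rangle+R(u)^{\zeta/2}\sqrt{1-u}\,e^{i\phi}|1\rangle\Big],\qquad |v^\zeta\rangle=\otimes_j|v_j^\zeta\rangle .$$
The vector $|v_j^\zeta\rangle$ depends on $\mathbf n_1,\dots,\mathbf n_j$, and $|v^0\rangle=|\mathbf n\rangle$. Consider
$$G(\zeta)=2^N\!\int\langle\mathbf n|\rho|v^\zeta\rangle\,d\mu,\qquad h(\zeta)=2^N\!\int\langle v^\zeta|\rho|v^\zeta\rangle\,d\mu .$$
Since $R\le1$ and $c\ge\frac34$, the function $G$ is bounded and continuous on the strip and analytic inside it. Also $G(0)=1$, and the Cauchy–Schwarz inequality gives $|G|^2\le h$. We now estimate $h$ on the two boundary lines. On both lines, the imaginary part of $\zeta$ contributes only an overall phase and a shift of $\phi$ to $\phi'=\phi+\frac12\mathrm{Im}\,\zeta\,\ln R(u)$.

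*The line $\mathrm{Re}\,\zeta=0$.* The shift of $\phi$ preserves $d\mu$, so $2\int|v_j^\zeta\rangle\langle v_j^\zeta|\,d\mu(\mathbf n_j)=I$ for any earlier outcomes. Integrating over $\mathbf n_N,\dots,\mathbf n_1$ in this order gives $h=1$.

*The line $\mathrm{Re}\,\zeta=1$.* Here
$$|v_j^\zeta\rangle\langle v_j^\zeta|=c^{-1/2}\,\frac ut\,|\mathbf n_j'\rangle\langle\mathbf n_j'|,$$
where $\mathbf n_j'$ has coordinates $(t,\phi')$. Write $\|\cdot\|_2$ for the norm in $L^2(d\mu)$. For any $f\ge0$ on the sphere, Eq. (7) and the Cauchy–Schwarz inequality give
$$\int c^{-1/2}\frac ut\,f(\mathbf n_j')\,d\mu(\mathbf n_j)=\int c^{-1/2}g(t)f(\mathbf n_j')\,d\mu(\mathbf n_j')\le\|f\|_2 . \tag{9}$$
For a positive operator $\sigma$ on $m$ qubits, let $X_\sigma=2^m\langle\mathbf n|\sigma|\mathbf n\rangle$. We show by downward induction on $j$ that, for all fixed $\mathbf n_1,\dots,\mathbf n_{j-1}$ and all positive $\sigma$ on qubits $j,\dots,N$,
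$$2^{N-j+1}\!\int\langle v_j^\zeta\cdots v_N^\zeta|\sigma|v_j^\zeta\cdots v_N^\zeta\rangle\,d\mu(\mathbf n_j,\dots,\mathbf n_N)\le\|X_\sigma\|_2 . \tag{10}$$
For $j=N+1$ both sides are the same number. For the induction step, fix $\mathbf n_j$ and apply the statement for $j+1$ to the operator $2\langle v_j^\zeta|\sigma|v_j^\zeta\rangle$. The integral over the later outcomes is then at most $c^{-1/2}(u/t)f(\mathbf n_j')$, where $f(\mathbf n_j')=\|X_\sigma(\mathbf n_j',\cdot)\|_2$. Equation (9) and $\|f\|_2=\|X_\sigma\|_2$ complete the step. Taking $j=1$ gives $h\le\|X\|_2$.

Hadamard's three-lines theorem now yields $|G(\theta)|\le\|X\|_2^{\theta/2}$ for $0\le\theta\le1$. Both sides equal $1$ at $\theta=0$, so the right derivative satisfies
$$4\,\mathrm{Re}\,G'(0)\le\ln\int X^2d\mu=Nd_2-\Delta_2 . \tag{11}$$

It remains to compute $G'(0)$. We may differentiate under the integral, because $|R^{\theta/2}-1|\le\frac\theta2|\ln R|$ and $\ln R$ is integrable by Eq. (8). This gives
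$$G'(0)=\sum_j2^N\!\int\langle\mathbf n|\rho M_j|\mathbf n\rangle\,d\mu,\qquad M_j=-\tfrac14\ln c+\tfrac12\ln R(u)\,|1\rangle\langle1|_j .$$
The operator $M_j$ does not depend on later outcomes, so integrating over them traces out the later qubits. The $j$th term is therefore $\mathbb E\int2\langle\mathbf n_j|\rho_jM_j|\mathbf n_j\rangle\,d\mu(\mathbf n_j)$. Using $\rho_j|1\rangle=\delta_j|1\rangle$ and Eq. (8), we find
$$4G'(0)=\sum_j\mathbb E\Big[-\ln\frac{3+x_j^4}{4}-2\delta_j\Lambda(x_j)\Big]=Nd_2-\sum_j\mathbb E\,\ell_{x_j}(\delta_j).$$
Together with Eq. (11), this proves Eq. (6).

**Step 3: comparison for one qubit.** In Sec. S2 we give a piecewise continuous function $x(\delta)$ such that
$$\ell_{x(\delta)}(\delta)\le Q(\delta)/\kappa\qquad(0\le\delta\le\tfrac12), \tag{12}$$
with equality only at $\delta=0$ and $\delta=\frac12$. Choosing $x_j=x(\delta_j)$ in Eq. (6) and using Eq. (4) gives $\Delta_2\le\Delta_1/\kappa$, which is Eq. (3).

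Equality requires every conditional qubit to be pure or maximally mixed, for every order of measurement. Section S3 shows that this leaves only the states listed below Eq. (3).

***Experimental Certification of the Wehrl Entropy.—*** The protocol of Ref. [7] acts on two copies of $\rho$ and returns a bit, which equals $1$ when no pair of corresponding qubits is found in the singlet. This bit has mean $\mathcal P$. By Eq. (3), any upper confidence bound $\mathcal P_+$ on the mean certifies
$$S_W\ge N(\ln2\pi+\tfrac12)-\kappa\ln\mathcal P_+ \tag{13}$$
at the same confidence. For example, suppose that $m$ independent runs all return $0$. Since $(1-\mathcal P)^m\le e^{-m\mathcal P}$, one may take $\mathcal P_+=\ln(1/\eta)/m$ at confidence $1-\eta$. No assumption on the state is needed, and the number of runs required to certify a given value of $\Delta_1$ in this way does not grow with $N$.

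Conversely, the mean number of runs needed to observe the outcome $1$ is $1/\mathcal P\le e^{\Delta_1/\kappa}$. The Wehrl entropy therefore bounds the cost of measuring the WRE.

***Entropies of Typical States.—*** We apply the relation to several families of pure states.

**Bell pairs.** For $k$ Bell pairs and $N-2k$ pure qubits, $\Delta_1=kd_1$ and $\Delta_2=kd_2$. Hence $\kappa$ cannot be increased for any $N\ge2$, even for pure states.

**GHZ and W states.** For both families, $\Delta_2<\ln2$ and $\Delta_2\to\ln2$ as $N\to\infty$ [7]. Equation (2) gives only $\Delta_1\ge0$ once $N\ge8$. Equation (3) gives a bound that tends to $\kappa\ln2\approx0.465$.

**Haar random states.** The Haar average of $\int X^2d\mu$ is $2/(1+2^{-N})$ [7]. For every $N$ there is thus a pure state $|\chi_N\rangle$ with $\int X^2d\mu\le2$. It satisfies $\Delta_1\ge Nd_1-\kappa\ln2$ and $\Delta_2\ge Nd_2-\ln2$.

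**States with a small product component.** For $N=M+1$ and $p=1/M$, let
$$|\psi_N\rangle=\sqrt p\,|\!\uparrow\cdots\uparrow\rangle|\!\uparrow\rangle+\sqrt{1-p}\,|\chi_M\rangle|\!\downarrow\rangle .$$
Section S4 shows that $\Delta_2\le2\ln M$, while $\Delta_1\ge(M-1)d_1-\ln2$. In particular, no reverse inequality $\Delta_1\le C\Delta_2$ holds with $C$ independent of $N$.

These examples determine the thermodynamic limit completely. The set of limits of $(\Delta_2/N,\Delta_1/N)$ along sequences of states with $N\to\infty$ is exactly the triangle
$$\mathcal T=\{(s_2,s_1):\ 0\le\kappa s_2\le s_1\le d_1\}. \tag{14}$$
This holds whether or not the states are required to be pure. Indeed, Eq. (3) and $S_W\le N\ln4\pi$ confine all states to $\mathcal T$. The vertices $(0,0)$, $(d_2,d_1)$, and $(0,d_1)$ are approached by product states, $|\chi_N\rangle$, and $|\psi_N\rangle$, respectively. By additivity, tensor products of three such blocks with suitable relative sizes approach every point of $\mathcal T$.

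References [6] and [7] sort states into three types, according to whether the entropy per qubit tends to its maximum, its minimum, or an intermediate value. Equation (14) relates the two classifications. A minimal Wehrl entropy per qubit forces a minimal WRE per qubit. However, a minimal WRE per qubit is compatible with every possible value of the Wehrl entropy per qubit.

***Discussions.—*** We have extended the connection between phase-space delocalization and subsystem purities from the WRE to the Wehrl entropy. The resulting inequality has the optimal constant and known equality cases, and it fixes the joint range of the two entropy densities. In systems with all-to-all couplings, any upper bound on the mean subsystem purity, whether calculated or measured, now gives a lower bound on the Wehrl entropy.

The interpolation in Step 2 uses only positivity of the state, and it allows other transports and other $L^q$ norms. We have not determined the optimal constants for other pairs of Rényi orders or for sites of higher dimension.

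---

# Supplemental Material

## S1. Properties of the transport and proof of Eq. (8)

For $x=1$ we have $u=t$, $R=1$, and $\Lambda=0$, so Eq. (8) holds. Assume $x<1$ and set $w=\sqrt{x^2+(1-x^2)t}$. Then
$$u=tw,\qquad \sqrt t\le w\le1,\qquad R=w\,\frac{1-t}{1-u}.$$
Since $u\le t$, we have $R\le1$. Moreover,
$$1-u\le1-u^2=(1-t)\big[1+t+(1-x^2)t^2\big]\le3(1-t),$$
so $R\ge\sqrt t/3\ge\sqrt u/3$.

For the integral, let $\langle\cdot\rangle$ denote the average with weight $2(1-u)\,du$, and write
$$\ln R=\ln\frac u{1-u}-\ln\frac t{1-t}.$$
The first term has average $-1$. Under this weight, the tail probability of the variable $t$ is $F(t)=(1-tw)^2$. Integration by parts gives
$$\Big\langle\ln\frac t{1-t}\Big\rangle=\int_0^1\Big[\frac{F}{1-t}-\frac{1-F}{t}\Big]dt=\int_0^1\Big[\frac{(1-w)^2}{1-t}-w^2\Big]dt .$$
Now use $1-w^2=(1-x^2)(1-t)$, $dt=2w\,dw/(1-x^2)$, and $\int_0^1w^2dt=(1+x^2)/2$. We obtain
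$$-\langle\ln R\rangle=\frac{1-x^2}2+\int_x^1\frac{2w(1-w)}{1+w}\,dw=\int_x^1\frac{w(3-w)}{1+w}\,dw=\Lambda(x),$$
which proves Eq. (8). In closed form,
$$2\Lambda(x)=7-8x+x^2-8\ln\frac2{1+x}. \tag{S1}$$

## S2. Proof of the one-qubit inequality, Eq. (12)

Let $r=1-2\delta$. The definition of $Q$ in Step 1 gives $Q(\delta)=d_1-D(r)$, where
$$D(r)=\frac12\int_{-1}^1(1+rz)\ln(1+rz)\,dz=\sum_{k\ge1}\frac{r^{2k}}{(2k-1)(2k)(2k+1)}. \tag{S2}$$
In particular, $Q$ is concave. We also note that $1/\kappa=1.48944\ldots<1.4895$.

At $\delta=0$ we take $x=0$, and both sides of Eq. (12) vanish. At $\delta=\frac12$ we take $x=1$, and both sides equal $d_2$. We prove strict inequality for all other values.

**The range $\frac14\le\delta<\frac12$.** Here $0<r\le\frac12$. We choose $x=1-\epsilon$ with $\epsilon=r/2\le\frac14$. Let
$$b(\epsilon)=\frac{3+(1-\epsilon)^4}4=1-\epsilon+\tfrac32\epsilon^2-\epsilon^3+\tfrac14\epsilon^4 .$$
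The strict form of Eq. (12) is equivalent to
$$L\equiv-\ln b(\epsilon)-(1-2\epsilon)\Lambda(1-\epsilon)>D(r)/\kappa . \tag{S3}$$

The derivative of $-\ln b$ is $(1-\epsilon)^3/b$, and
$$(1-\epsilon)^3-b(\epsilon)\big(1-2\epsilon-\tfrac12\epsilon^2+\tfrac52\epsilon^3\big)=\epsilon^4\big(1-\tfrac{15}4\epsilon+\tfrac{21}8\epsilon^2-\tfrac58\epsilon^3\big).$$
The right-hand side is nonnegative for $0\le\epsilon\le\frac14$. Integrating from $0$ gives
$$-\ln b(\epsilon)\ge\epsilon-\epsilon^2-\tfrac16\epsilon^3+\tfrac58\epsilon^4 .$$
From Eq. (5),
$$\Lambda(1-\epsilon)=\int_0^\epsilon\Big(1-\frac{s^2}{2-s}\Big)ds\le\epsilon-\tfrac16\epsilon^3-\tfrac1{16}\epsilon^4 .$$
Combining the two bounds,
$$L\ge\epsilon^2+\tfrac{17}{48}\epsilon^4-\tfrac18\epsilon^5\ge\epsilon^2+\tfrac{31}{96}\epsilon^4\ge0.25\,r^2+0.0201\,r^4 .$$

For $r\le\frac12$, Eq. (S2) gives
$$D(r)\le\frac{r^2}6+r^4\Big(\frac1{60}+\frac1{4\cdot210}+\frac1{12\cdot504}\Big)\le\frac{r^2}6+0.0181\,r^4,$$
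so $D(r)/\kappa\le0.24825\,r^2+0.027\,r^4$. Therefore
$$L-D(r)/\kappa\ge r^2(0.00175-0.0069\,r^2)>0\qquad(0<r\le\tfrac12),$$
which is Eq. (S3).

**The range $0<\delta\le\frac14$.** We take $x(\delta)$ constant on each of the eleven intervals $(\delta_-,\delta_+]$ listed below, leaving the single point $\delta=\frac14$ to the previous choice. For fixed $x$, the function $\ell_x(\delta)=A+B\delta$ is affine, with $A=\ln(1+x^4/3)$ and $B=2\Lambda(x)$. Since $Q$ is concave, it suffices to compare $\ell_x$ with $Q/\kappa$ at the two endpoints of each interval.

The table gives upper bounds on $A$ and $B$ and a lower bound on $Q(\delta_+)/\kappa$. They are obtained by evaluating the closed forms in Eqs. (4) and (S1) and rounding in the safe direction.

| $\delta_-$ | $\delta_+$ | $x$ | $A\le$ | $B\le$ | $Q(\delta_+)/\kappa\ge$ |
|---|---|---|---|---|---|
| 0 | 0.004 | 0 | 0 | 1.45483 | 0.00583 |
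| 0.004 | 0.012 | 0.15 | 0.00017 | 1.39542 | 0.01701 |
| 0.012 | 0.025 | 0.24 | 0.00111 | 1.31332 | 0.03411 |
| 0.025 | 0.045 | 0.32 | 0.00349 | 1.21828 | 0.05845 |
| 0.045 | 0.07 | 0.40 | 0.00850 | 1.10661 | 0.08613 |
| 0.07 | 0.10 | 0.47 | 0.01614 | 0.99783 | 0.11601 |
| 0.10 | 0.13 | 0.535 | 0.02695 | 0.88930 | 0.14275 |
| 0.13 | 0.16 | 0.59 | 0.03960 | 0.79280 | 0.16670 |
| 0.16 | 0.19 | 0.635 | 0.05278 | 0.71120 | 0.18810 |
| 0.19 | 0.22 | 0.676 | 0.06730 | 0.63508 | 0.20713 |
| 0.22 | 0.25 | 0.715 | 0.08353 | 0.56136 | 0.22394 |

In every row, $A+B\delta_+$ is strictly smaller than the last entry of that row. In every row after the first, $A+B\delta_-$ is strictly smaller than the last entry of the preceding row. In the first row, both functions vanish at $\delta_-=0$. Concavity therefore gives strict inequality throughout $0<\delta\le\frac14$, which completes the proof of Eq. (12).

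## S3. States that attain equality in Eq. (3)

A pure qubit has $(\Delta_2,\Delta_1)=(0,0)$. A maximally mixed qubit and a maximally entangled pair both have $\mathcal P=\frac34$ and, by Eq. (4), $\Delta_1=d_1$. By additivity, all tensor products of these states attain equality.

Conversely, suppose that $\rho$ attains equality. Both $\Delta_1$ and $\Delta_2$ are invariant under reordering the qubits. Fix a qubit $j$ and a subset $J$ not containing it, and measure $J$ first and $j$ next. By the strictness in Eq. (12), the operator
$$\omega(\mathbf n_J)=\langle\mathbf n_J|\rho_{J\cup\{j\}}|\mathbf n_J\rangle$$
is almost surely singular or proportional to the identity.

The trace of $\omega$ is a nonzero real-analytic function, so it is positive almost everywhere. Hence
$$\det\omega\cdot\big[(\mathrm{Tr}\,\omega)^2-4\det\omega\big]=0$$
almost everywhere with respect to $d\mu$. Both factors are real analytic on a connected manifold, so one of them vanishes identically. We call $(j,J)$ *pure* if the first factor vanishes identically, and *flat* otherwise.

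If all pairs $(j,J)$ are flat, then $X\equiv1$. Since the Husimi function determines the state, $\rho$ is maximally mixed. Otherwise, choose a pure pair with $|J|$ minimal. If $J$ is empty, qubit $j$ is pure and factors out of $\rho$.

If $J$ is not empty, pick $k\in J$ and let $J'=J\setminus\{k\}$. By minimality, $(j,J')$ is flat. For any outcome $\mathbf n_{J'}$ of nonzero density, the conditional state of qubits $k$ and $j$ therefore has the form
$$\tau=\frac14\Big[I+\mathbf a\cdot\boldsymbol\sigma^{(k)}+\sum_{\alpha,\beta}C_{\alpha\beta}\,\sigma_\alpha^{(k)}\sigma_\beta^{(j)}\Big].$$
Because $(j,J)$ is pure, $|C^T\mathbf n|=1+\mathbf a\cdot\mathbf n$ for every unit vector $\mathbf n$. Comparing $\mathbf n$ with $-\mathbf n$ gives $\mathbf a=0$, and then $C$ is orthogonal. Thus $\mathrm{Tr}\,\tau^2=1$, and $\tau$ is a maximally entangled pure state.

We next show that $\tau$ does not depend on the outcome. Let $|\Psi\rangle$ purify $\rho$. Contract $|\Psi\rangle$ with one bra on each qubit of $J'$, and with one further bra on all systems outside $J'\cup\{k,j\}$, including the purifying system. The result is a vector on qubits $k$ and $j$, which we regard as a $2\times2$ matrix $\Phi$. The map $\Phi$ is linear in each bra. By the preceding paragraph, each of its values is a multiple, possibly zero, of a unitary matrix.

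Every two-dimensional complex space of $2\times2$ matrices contains a nonzero singular matrix. Consequently, nonzero values of $\Phi$ that differ in only one argument are proportional. Any two points where $\Phi\ne0$ can be joined to a generic third point by changing one argument at a time, with $\Phi\ne0$ at every step. This is because each intermediate value is a polynomial in the third point that is not identically zero. Hence all values of $\Phi$ lie on one complex line, and qubits $k$ and $j$ factor out of $\rho$ as a maximally entangled pair.

In both cases the removed factor attains equality, so by additivity the remaining state does too. Induction on $N$ completes the classification.

## S4. Entropies of the state $|\psi_N\rangle$

Tracing out the last qubit of $|\psi_N\rangle$ gives the $M$-qubit state
$$\sigma=p\,|\!\uparrow\cdots\uparrow\rangle\langle\uparrow\cdots\uparrow\!|+(1-p)|\chi_M\rangle\langle\chi_M| .$$
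Conditioned on the first $M$ outcomes, the last qubit is pure. Hence $X=2uX_\sigma$, where $u$ is uniform on $[0,1]$ for each value of the first $M$ outcomes. The factor $2u$ adds $d_1$ to $\int X\ln X\,d\mu$ and $d_2$ to $\ln\int X^2d\mu$. It follows that $|\psi_N\rangle$ and $\sigma$ have the same $\Delta_1$ and the same $\Delta_2$.

Every reduced state of $\sigma$ has an eigenvalue at least $p$. Thus $\mathcal P\ge p^2$, and $\Delta_2\le2\ln M$.

For the Wehrl entropy, the functional $\int X\ln X\,d\mu$ is convex in the state. It equals $Md_1$ on a pure product state, and it is at most $\ln2$ on $|\chi_M\rangle$ by Jensen's inequality. Therefore
$$\int X_\sigma\ln X_\sigma\,d\mu\le pMd_1+\ln2=d_1+\ln2,$$
and $\Delta_1\ge(M-1)d_1-\ln2$, as stated in the main text.
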